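\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\z{{\mathfrak z}}
\newcommand\osp{{\mathfrak{osp}}}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\F{\mathbb F}
\newcommand\A{\mathcal A}
\newcommand\Ab{\overline{\mathcal A}}
\newcommand\Vb{\overline V}
\newcommand\Vh{\mathcal V}
\newcommand\HH{\mathcal H}
\newcommand\U{\mathcal U}
\newcommand\D{\mathcal D}
\newcommand\gr{\operatorname{gr}}
\newcommand\res{\operatorname{res}}
\newcommand\HC{\operatorname{HC}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\title[Super Pfaffians and Vinberg's problem]{Super Pfaffians and Vinberg's problem for orthosymplectic Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
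Let $\g=\osp(2m|2n)$, where $m\geqslant2$, $n\geqslant1$, and let $\mu$ be an even linear function on $\g$. The Feigin--Frenkel center gives a commutative subalgebra $\A_\mu\subset U(\g)$. Molev, Nurcombe and Ragoucy conjectured that $\gr\A_\mu$ is the Mishchenko--Fomenko subalgebra of $S(\g)$. We prove that $\gr\A_\mu$ always contains this subalgebra, but that the conjecture fails for all nonzero nilpotent $\mu$ and for some semisimple $\mu$ that are regular in the even part of $\g$.
\end{abstract}
\maketitle

\section{Introduction}\label{S_intro}
In this paper we disprove a conjecture on the quantization of shift of argument subalgebras for Lie superalgebras. The counterexamples come from elements of Pfaffian type in the center of an affine vertex superalgebra. The base field is $\C$.

Unless stated otherwise, $\g=\g_0\oplus\g_1$ is the Lie superalgebra $\osp(2m|2n)$ with $m\geqslant2$, $n\geqslant1$. We write $x_1,\ldots,x_m,y_1,\ldots,y_n$ for the standard basis of a Cartan subalgebra $\h\subset\g_0=\mathfrak{so}_{2m}\oplus\mathfrak{sp}_{2n}$, and we regard $\h^*\subset\g_0^*$ as subspaces of $\g^*$. Set $I:=S(\g)^\g$. For $\mu\in\g_0^*$ the {\it Mishchenko--Fomenko subalgebra} $\Ab_\mu\subset S(\g)$ is generated by the directional derivatives $\partial_\mu^kf$, where $f\in I$, $k\geqslant0$. It is Poisson commutative. Vinberg's problem, posed for Lie algebras in \cite{V}, asks for a commutative subalgebra of $U(\g)$ with associated graded $\Ab_\mu$.

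There is a standard candidate. Set $V:=U(t^{-1}\g[t^{-1}])$ and $X[k]:=Xt^k$. Let $\z\subset V$ be the Feigin--Frenkel center (see Section \ref{S_inv}). Consider the homomorphism
\begin{equation}\label{eq:ev}
\varrho_\mu:V\rightarrow U(\g)[s],\qquad X[-1]\mapsto\mu(X)+sX,\quad X[-k]\mapsto s^kX\quad(k\geqslant2).
\end{equation}
The coefficients of the polynomials in $\varrho_\mu(\z)$ generate a commutative subalgebra $\A_\mu\subset U(\g)$. Equivalently, $\A_\mu$ is the image of $\z$ for any fixed nonzero value of $s$. Molev, Nurcombe and Ragoucy conjectured that $\gr\A_\mu=\Ab_\mu$ for all $\mu$, see \cite{MNR}, Conjecture 5.3.

Our main result is as follows.

\begin{Thm}\label{Thm:main}
Let $\g=\osp(2m|2n)$, $m\geqslant2$, $n\geqslant1$, and $\mu\in\g_0^*$.
\begin{enumerate}
\item One has $\Ab_\mu\subset\gr\A_\mu$, with equality for $\mu=0$.
\item If $\mu$ is nilpotent and nonzero, then the inclusion is strict in degree $m(2n+1)+1$.
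\item Suppose that $\mu\in\h^*$, $\mu(x_m)=0$, $\mu(x_1)=\mu(y_1)$, and that the numbers $\mu(x_i)^2,\mu(y_j)^2$ are otherwise pairwise distinct. Then the inclusion is strict in degree $3$.
\end{enumerate}
\end{Thm}

Let us compare this with what is known. For a simple Lie algebra the subalgebras $\A_\mu$ were constructed by Rybnikov, \cite{R1}, and by Feigin, Frenkel and Toledano Laredo, \cite{FFT}. In that setting $\gr\A_\mu=\Ab_\mu$ for every regular $\mu$, and it was conjectured in \cite{FFT} that regularity is not needed. Futorny and Molev, \cite{FM}, proved this in type $A$, and Molev and Yakimova, \cite{MY}, in type $C$. Note that the elements in (3), as well as the principal nilpotent elements in (2), are regular in $\g_0^*$.

For $\mathfrak{gl}(m|n)$, elements of the Feigin--Frenkel center were found by Molev and Ragoucy, \cite{MR}. The center for $\mathfrak{gl}(n|1)$ is studied in \cite{AFN}. In the orthosymplectic case a family of central elements was constructed by Molev and Nurcombe, \cite{MN}, and their Harish-Chandra images were computed in \cite{MNR}. Those elements are invariant under the full group $\mathrm O_{2m}$. The ones we need change sign under a reflection.

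We obtain them by extracting a square root in $\z$ and then dividing by it. For $\mathfrak{so}_{2m}$ the description of the Pfaffian as a square root of the residue of a pseudodifferential operator goes back to Drinfeld and Sokolov, \cite{DS}. The technique of lifting a central element by solving its integral equation order by order, and then excluding poles, was used by Losev, \cite{L}, for quantized Hamiltonian actions. Here the poles are excluded by means of the translation operator.

The paper is organized as follows. Sections \ref{S_inv} and \ref{S_pdo} contain preliminaries. The first of them deals with the algebra $I$ and with symbols of elements of $\z$. In the second we collect the known central elements into a pseudodifferential operator. In Section \ref{S_main} we construct the elements of Pfaffian type (Theorem \ref{Thm:pf}) and deduce Theorem \ref{Thm:main}. The key step there is Proposition \ref{Prop:root}. Section \ref{S_cases} treats the smallest example and indicates the limits of our result.

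\section{Invariants and symbols}\label{S_inv}
We use the following theorem of Sergeev.

\begin{Prop}[\cite{Se}]\label{Prop:Se}
The restriction map $I\rightarrow S(\h)=\C[x,y]$ is injective. Its image consists of all polynomials that are invariant under the Weyl group of $\g_0$ and become independent of $u$ after the substitution $x_1=y_1=u$.
\end{Prop}

We denote an element of $I$ and its restriction by the same letter. Set
$$Y:=\sum_jy_j^2,\qquad Q:=\sum_ix_i^2-Y,\qquad W:=x_1\cdots x_m\prod_{i,j}(x_i^2-y_j^2).$$
Then $Q,W\in I$. The invariant $W$ is the {\it super Pfaffian}. Its degree is $w:=m(2n+1)$.

Let $\sigma$ be the automorphism of $\g$ given by a reflection in $\mathrm O_{2m}$ that changes the sign of $x_m$ and fixes the other basis elements of $\h$. Let $I=I_+\oplus I_-$ be the decomposition into eigenspaces of $\sigma$. The algebra $I_+$ consists of the supersymmetric polynomials in $x_i^2,y_j^2$. By \cite{St}, it is generated by the coefficients of the expansion of $B(\lambda)/D(\lambda)$ at infinity, where
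$$B(\lambda):=\prod_{i=1}^m(\lambda^2-x_i^2),\qquad D(\lambda):=\lambda\prod_{j=1}^n(\lambda^2-y_j^2).$$
An element of $I_-$ vanishes for $x_1=0$. Hence it vanishes for $x_1=y_1$, and so it is divisible by $W$ in $\C[x,y]$. Thus
\begin{equation}\label{eq:odd}
I_-=W\cdot\C[x_1^2,\ldots,x_m^2,y_1^2,\ldots,y_n^2]^{S_m\times S_n}.
\end{equation}

Now we recall some standard facts on the vacuum module, see \cite{F}, Chapters 2 and 3. They carry over to superalgebras with the usual signs. The space $V$ is the vacuum module for the affinization of $\g$ at the critical level, given by $-\frac12$ times the Killing form. It is a vertex superalgebra generated by the elements $X[-1]$. The translation operator $T$ is the derivation of the associative algebra $V$ with $TX[-k]=kX[-k-1]$. The center of the vertex superalgebra is $\z:=V^{\g[t]}$. It is a $T$-stable commutative subalgebra of $V$. Its elements commute with $\h$ and therefore are even. For $S\in\z$ one has $S_{(-1)}v=vS$, and this operator commutes with the action of the affine superalgebra.

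The {\it weight} is the grading of $V$ in which $X[-k]$ has weight $k$. The word {\it degree} refers to the PBW filtration $F_kV$. If $a\in F_kV$, $b\in F_lV$, then $a_{(j)}b\in F_{k+l}V$ for all $j$, and $a_{(j)}b\in F_{k+l-1}V$ for $j\geqslant0$. Both $ab$ and $a_{(-1)}b$ induce the usual product on $\Vb:=\gr V=S(t^{-1}\g[t^{-1}])$. The action of $\g[t]$ preserves the filtration and induces an action on $\Vb$ by derivations. We write $\overline S\in\Vb$ for the symbol of $S\in V$, and we embed $S(\g)$ into $\Vb$ by $X\mapsto X[-1]$.

Formula (\ref{eq:ev}) also defines a homomorphism $\overline\varrho_\mu:\Vb\rightarrow S(\g)[s]$. The coefficients of $\overline\varrho_\mu(f)$, $f\in I$, generate $\Ab_\mu$.

\begin{Lem}\label{Lem:ev}
If $S\in\z$ is homogeneous with respect to the weight, then all coefficients of $\overline\varrho_\mu(\overline S)$ lie in $\gr\A_\mu$.
\end{Lem}
\begin{proof}
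Let $S$ have weight $k$ and degree $k-e$. A monomial of weight $k$ and length $k-e'$ contributes an element of degree at most $j-e'$ to the coefficient of $s^j$. So the coefficient of $s^j$ in $\varrho_\mu(S)$ has degree at most $j-e$. Its class in $S^{j-e}(\g)$ is the coefficient of $s^j$ in $\overline\varrho_\mu(\overline S)$.
\end{proof}

Set $\HH:=U(t^{-1}\h[t^{-1}])=\C[T^kx_i,T^ky_j]_{k\geqslant0}$. A choice of positive roots gives the Harish-Chandra homomorphism $\HC:V^\h\rightarrow\HH$, the projection modulo the left ideal generated by the $X_\alpha[-k]$ with $\alpha>0$. It commutes with $T$. Its associated graded is induced by the restriction map $\Vb\rightarrow\HH$, which kills all $X_\alpha[-k]$.

\begin{Lem}\label{Lem:inj}
The restriction map $\Vb^{\g[t]}\rightarrow\HH$ is injective.
\end{Lem}
\begin{proof}
Grade $\Vb$ by the number of factors of the form $X_\alpha[-k]$. Let $f$ be the lowest component of a nonzero invariant with zero restriction. Choose a variable $X_\alpha[-k]$ occurring in $f$ with $k$ maximal. Apply $X_{-\alpha}[k-1]$ to the invariant and take the lowest component. We get $[X_{-\alpha},X_\alpha]\cdot\partial f/\partial X_\alpha[-k]=0$. This is impossible, since $[X_{-\alpha},X_\alpha]$ is a nonzero element of $\h$.
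\end{proof}

So $\HC$ embeds $\z$ into $\HH$ and preserves degrees. In particular, $\z$ is a domain. Grade $\HH$ by {\it order}, giving order $k$ to $T^kx_i,T^ky_j$. We write $a^{(e)}$ for the component of $a$ of order $e$. Elements of order $1$ are identified with $1$-forms on $\h^*$, so that $Tf=df$ for $f\in\C[x,y]$. Let $S\in\z$ have weight $k$, and let $e$ be the least order occurring in $\HC(S)$. Then $S$ has degree $k-e$, and $\overline S$ restricts to $\HC(S)^{(e)}$. If $e=0$, then $\overline S\in I$.

\begin{Lem}\label{Lem:reg}
The elements $W,TW$ are not zero divisors in $\Vb$, and $TW$ is not a zero divisor in $\Vb/W\Vb$.
\end{Lem}
\begin{proof}
Let $W_0$ be the image of $W$ in $S(\g_0)$. It is homogeneous and its restriction to $\h^*$ is a product of pairwise nonproportional linear forms. So $W_0$ has no multiple factors. A common irreducible factor of $W_0$ and $TW_0$ would divide all partial derivatives of $W_0$. Hence $W_0,TW_0$ are coprime, and the assertions hold in any free module over $S(t^{-1}\g_0[t^{-1}])$.

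It is enough to prove the lemma for the subalgebras of $\Vb$ generated by all even variables and a large finite set of odd ones. The powers of the ideal generated by the odd variables form a finite filtration of such a subalgebra. Its quotients are free modules as above, and the assertions are preserved under extensions of modules.
\end{proof}

\section{A pseudodifferential operator}\label{S_pdo}
We consider pseudodifferential operators $\sum_{k\leqslant k_0}b_k\partial^k$ over an algebra with a derivation $T$, so that $\partial b=b\partial+Tb$. The purpose of this section is to prove the following statement.

\begin{Prop}\label{Prop:L}
There is an operator $L=\sum_{k\geqslant0}b_k\partial^{2m-2n-1-k}$, where $b_k\in\z$ has weight $k$, such that, for a suitable choice of positive roots,
\begin{equation}\label{eq:Miura}
\begin{split}
\HC(L)={}&(\partial-y_1)^{-1}\cdots(\partial-y_n)^{-1}(\partial-x_1)\cdots(\partial-x_m)\,\partial^{-1}\\
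&\times(\partial+x_m)\cdots(\partial+x_1)(\partial+y_n)^{-1}\cdots(\partial+y_1)^{-1}.
\end{split}
\end{equation}
\end{Prop}

This is a version of the results of \cite{MN},\cite{MNR}, and we do not claim it as new. Operators of this shape also occur in \cite{LM}. Since we need this exact form for all $m,n$, we derive it from the case of Lie algebras by interpolation in the dimension (compare with \cite{FRU}).

Let $\mathcal C(\omega)$ be Deligne's orthogonal category over $\C[\omega]$, see \cite{D}. It is the Karoubian symmetric tensor category freely generated by an object $\E$ of dimension $\omega$ with a nondegenerate symmetric form. Brauer diagrams form bases in the spaces of morphisms between tensor powers of $\E$. An orthosymplectic superspace $E$ defines a specialization functor, which sends $\E$ to $E$ and $\omega$ to the superdimension of $E$. Any finite set of diagrams is linearly independent on $\C^{2l|0}$ and on $\C^{0|2l}$ for large $l$. Therefore:
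\begin{itemize}
\item[(*)] A morphism with coefficients in $\C(\omega)$ is zero if it vanishes on $\C^{2l|0}$ for all large $l$, or if it vanishes on $\C^{0|2l}$ for all large $l$.
\end{itemize}

The Lie algebra $\Lambda^2\E$ specializes to $\osp(E)$. By the PBW theorem, the weight components of its vacuum module $V(\E)$ are objects of $\mathcal C(\omega)$. The product, the operator $T$ and the action of $\Lambda^2\E\otimes t^k$ at the critical level are morphisms compatible with specialization. Set $\U(\omega):=\operatorname{Hom}(\mathbf1,V(\E))$. The weight components of this algebra are free $\C[\omega]$-modules of finite rank.

Let $E=(\ell\oplus\ell^*)\oplus E'$ be an orthogonal decomposition, where $\ell$ is an even or an odd isotropic line. Let $h\in\osp(E)$ act by $1,-1,0$ on $\ell,\ell^*,E'$. The centralizer of $h$ is $\osp(E')\oplus\C h$. The nilradical $\mathfrak n$ of a corresponding parabolic subalgebra defines the homomorphism
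$$V(E)^h\rightarrow V(E')\otimes\C[h,Th,T^2h,\ldots],$$
the projection modulo the left ideal generated by $t^{-1}\mathfrak n[t^{-1}]$. The map $\HC$ is a composition of such projections. This construction uses only the PBW theorem. So it also applies when $E'$ is the generator of $\mathcal C(\omega\mp2)$, with the upper sign for even $\ell$. We get $\C[\omega]$-linear maps
$$\pi_\pm:\U(\omega)\rightarrow\U(\omega\mp2)\otimes\C[h,Th,T^2h,\ldots]$$
compatible with specialization. Passing to the opposite nilradical changes the sign of $h$ in $\pi_\pm$. For each parity of $\ell$ we fix the choice that gives the signs below.

\begin{Thm}[\cite{M}; \cite{MM}, Main Theorem]\label{Thm:MM}
There are elements $\phi_k\in\U(\omega)\otimes_{\C[\omega]}\C(\omega)$ of weight $k$, with $\phi_0=1$, having the following property. For fixed $k$ and all large $l$, the specializations of $\phi_k$ to $\C^{2l|0}$ and $\C^{0|2l}$ lie in the Feigin--Frenkel centers. Their Harish-Chandra images are the coefficients of $\partial^{1-\omega-k}$ in
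\begin{gather*}
(\partial+h_1)^{-1}\cdots(\partial+h_l)^{-1}\,\partial\,(\partial-h_l)^{-1}\cdots(\partial-h_1)^{-1}\qquad(\omega=2l),\\
(\partial+h_1)\cdots(\partial+h_l)\,\partial\,(\partial-h_l)\cdots(\partial-h_1)\qquad(\omega=-2l),
\end{gather*}
respectively, where $h_1,\ldots,h_l$ is the standard basis of a Cartan subalgebra.
\end{Thm}

Let us explain how this matches the notation of those papers. One takes
$$\phi_k=(-1)^k\,\frac{\omega+k-2}{\omega+2k-2}\,\operatorname{tr}S^{(k)}(T+F[-1]_1)\cdots(T+F[-1]_k)\,1,$$
where $S^{(k)}$ is the symmetrizer in the Brauer algebra, $F$ is the matrix of generators, and the trace is categorical. On $\C^{0|2l}$ this trace is $(-1)^k$ times the usual one. The sign of $F$ does not matter, as one sees by transposing all tensor factors. In \cite{MM} the images are written as noncommutative symmetric functions of $T\pm h_i$. Summing them with a parameter $q$ and putting $\partial=T-q^{-1}$ gives the products above. In the orthogonal case one also uses the identity $\frac12\bigl((\partial+h)^{-1}+(\partial-h)^{-1}\bigr)=(\partial+h)^{-1}\partial(\partial-h)^{-1}$.

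\begin{proof}[Proof of Proposition \ref{Prop:L}]
By (*), the elements $\phi_k$ are annihilated by $\Lambda^2\E\otimes t^j$ for $j\geqslant0$. Set $M_\omega:=\sum_k\phi_k\partial^{1-\omega-k}$. We claim that
\begin{equation}\label{eq:step}
\pi_\pm(M_\omega)=(\partial+h)^{\mp1}M_{\omega\mp2}(\partial-h)^{\mp1}.
\end{equation}
By (*), it suffices to check each coefficient for $\mathfrak{so}_{2l}$ (upper signs) or $\mathfrak{sp}_{2l}$ (lower signs) with $l$ large.

By \cite{R2}, the Feigin--Frenkel center of a simple Lie algebra is the centralizer, in the associative algebra $V$, of $\Omega=\sum_aX_a[-1]^2$, where $X_a$ is an orthonormal basis. The homomorphism $\pi_\pm$ sends $\Omega$ to a nonzero multiple of the analogous element in rank $l-1$, plus a polynomial in $h,Th$. Hence the coefficients of both sides of (\ref{eq:step}) lie in the tensor product of $\C[h,Th,\ldots]$ with the center in rank $l-1$. The Harish-Chandra homomorphism is injective on this center. By Theorem \ref{Thm:MM}, the two sides have the same image. This proves (\ref{eq:step}).

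Putting $h=0$ gives $M_{\omega-2}=\partial\cdot\pi_+(M_\omega)|_{h=0}\cdot\partial$. So if $\phi_0,\ldots,\phi_k$ have no pole at $\omega=N$, they have none at $\omega=N-2$. They have only finitely many poles, so they are regular at all integers.

Thus $M_\omega$ specializes to a monic operator $M$ with coefficients in $\z$. Apply (\ref{eq:step}) to the $n$ odd lines and then to the $m$ even ones. On the zero space $M_\omega$ specializes to $\partial$. It follows that $L:=M^{-1}$ satisfies (\ref{eq:Miura}).
\end{proof}

\section{Proof of the main theorem}\label{S_main}
Consider the polynomial $1$-form
\begin{equation}\label{eq:theta}
\theta:=W\Bigl(Y\,d\log W-\sum_{i,j}y_j^2\,d\log(x_i^2-y_j^2)-\bigl(n-\tfrac12\bigr)dY\Bigr)
\end{equation}
on $\h^*$. Theorem \ref{Thm:main} will be deduced from the next result.

\begin{Thm}\label{Thm:pf}
\begin{enumerate}
\item Every nonzero homogeneous element of $I$ of degree $k$ is the symbol of an element of $\z$ of weight $k$.
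\item There is an element $Z\in\z$ of weight $w+3$ and degree $w+2$ whose symbol restricts to $\theta$.
\end{enumerate}
\end{Thm}

We identify $\z$ with its image in $\HH$. Let $\res$ denote the coefficient of $\partial^{-1}$. Set $r:=2n+1$ and
$$g_{ij}:=\res\bigl(\partial^iL(-\partial)^j\bigr)\in\z,\qquad i,j\geqslant0.$$
The element $g_{ij}$ has weight $2m-2n+i+j$. Let $\lambda_p$, $-n\leqslant p\leqslant n$, be the roots of $D$, so that $\lambda_0=0$, $\lambda_{\pm j}=\pm y_j$. Put
$$\kappa_p:=B(\lambda_p)/D'(\lambda_p),\qquad c_k:=\sum_p\kappa_p\lambda_p^k.$$
Since $\kappa_{-p}=\kappa_p$, we have $c_k=0$ for odd $k$.

\begin{Lem}\label{Lem:Gram}
The matrix $(g_{ij})$ is symmetric and has rank at most $r$. Moreover,
\begin{gather}
Tg_{ij}=g_{i+1,j}+g_{i,j+1},\label{eq:Tg}\\
g_{ij}^{(0)}=(-1)^jc_{i+j},\label{eq:g0}\\
g_{ij}^{(1)}=(-1)^j\,\tfrac{i-j}2\,dc_{i+j-1}\quad\text{if $i+j$ is odd}.\label{eq:g1}
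\end{gather}
\end{Lem}
\begin{proof}
Taking formal adjoints changes the sign of the residue and, by (\ref{eq:Miura}), the sign of $L$. So $g_{ij}=g_{ji}$. Formula (\ref{eq:Tg}) follows from $T\res K=\res[\partial,K]$. Modulo terms of positive order, $L$ becomes the Laurent series $B(\partial)/D(\partial)$, whence (\ref{eq:g0}). Fix an odd value of $i+j$. The elements $g^{(1)}_{ij}$ with this value are uniquely determined by symmetry and by the part of (\ref{eq:Tg}) of order $1$. The right hand side of (\ref{eq:g1}) satisfies both conditions.

Let $\F$ be the fraction field of $\HH$ and $\D:=\F[\partial]$. For a pseudodifferential operator $K$ set $\rho(K):=\dim_\F(\D K+\D)/\D$. The inclusions $\D KK'\subset(\D K+\D)K'$ and $\D K'\subset(\D K+\D)K'$ show that $\rho(KK')\leqslant\rho(K)+\rho(K')$. Further, $\rho(\partial+a)=0$ and $\rho((\partial+a)^{-1})=1$. Therefore $\rho(L)\leqslant r$. The $i$-th row of our matrix is the value of a fixed $\F$-linear map on the class of $\partial^iL$ modulo $\D$. This bounds the rank.
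\end{proof}

\begin{Prop}\label{Prop:root}
Let $G,H\in\z$ satisfy $\overline G=W^2$ and $(TG)^2=4GH$.
\begin{enumerate}
\item There is $P\in\z$ such that $\overline P=W$ and $P^2=G$.
\item If $S,S'\in\z$ and $S\cdot TP=S'P$, then $S\in\z P$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) By Lemma \ref{Lem:reg}, $H\in F_{2w}V$. Consider the Rees vertex superalgebra $\Vh:=\bigoplus_k\hbar^kF_kV$. It is stable under $\g[t]$, and $\Vh/\hbar\Vh=\Vb$. Set $\widetilde G:=\hbar^{2w}G$, $\widetilde H:=\hbar^{2w}H$. We prove by induction on $k\geqslant1$ that there is an even element $p\in\hbar^wF_wV$ lifting $W$ and satisfying
\begin{equation}\label{eq:ind}
p_{(-1)}p-\widetilde G\in\hbar^k\Vh.
\end{equation}
For $k=1$ any even lift will do. Suppose that (\ref{eq:ind}) holds.

First we show that $\g[t]p\subset\hbar^k\Vh$. Assume that $\g[t]p\subset\hbar^l\Vh$ for some $l$ with $0\leqslant l<k$. For $X\in\g$, $i\geqslant0$ the commutator formula gives
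$$X[i](p_{(-1)}p)=p_{(-1)}X[i]p+\sum_{j=0}^i\binom ij(X[j]p)_{(i-1-j)}p.$$
The left hand side lies in $\hbar^k\Vh$, and the summands with $j<i$ lie in $\hbar^{l+1}\Vh$. So $2W$ annihilates the class of $\hbar^{-l}X[i]p$ in $\Vb$. By Lemma \ref{Lem:reg}, this class is zero, and we may replace $l$ by $l+1$.

The vertex superalgebra $\Vh$ is generated over $\C[\hbar]$ by the elements $\hbar X[-1]$. Hence the image of $p$ lies in the center of $\Vh/\hbar^{k+1}\Vh$. This center is a supercommutative associative algebra with derivation $T$. It contains $\widetilde G,\widetilde H$ and the ideal $\hbar^k\Vh/\hbar^{k+1}\Vh\cong\Vb$, whose square is zero. In this algebra we have $p^2=\widetilde G+\hbar^kR$, where $R\in\Vb$ is even and homogeneous of degree $2w-k$. Applying $T$ and squaring, we get
$$\widetilde G\bigl((Tp)^2-\widetilde H\bigr)=\hbar^k\bigl(W\cdot TW\cdot TR-R\,(TW)^2\bigr).$$
Multiplication by $\widetilde G$ is injective on $\Vh/\hbar^k\Vh$. So $(Tp)^2-\widetilde H=\hbar^kR_1$ for some $R_1\in\Vb$, and
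$$R\,(TW)^2=W\,(TW\cdot TR-WR_1).$$
By Lemma \ref{Lem:reg}, $R=WR_2$, where $R_2$ is even and homogeneous of degree $w-k$. Subtracting a homogeneous even lift of $\frac12\hbar^kR_2$ from $p$, we obtain (\ref{eq:ind}) for $k+1$.

For $k>2w$ the space $\hbar^k\Vh$ has no nonzero homogeneous elements of degree at most $2w$. For such $k$ the element $P:=\hbar^{-w}p$ lies in $\z$ and satisfies $P^2=G$.

(2) We show by induction on the degree that $v\in V$ and $v\cdot TP\in VP$ imply $v\in VP$. Passing to symbols and using Lemma \ref{Lem:reg}, we find $v_1\in V$ such that $v-v_1P$ has smaller degree than $v$. Since $P$ commutes with $TP$, the induction hypothesis applies to $v-v_1P$. In particular, $S=vP$ for some $v\in V$. Right multiplication by $P$ is injective and commutes with $\g[t]$, so $v\in\z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:pf}]
For $r$-element sets $J,K$ of nonnegative integers let $G_{J,K}$ be the corresponding minor of $(g_{ij})$. Set $J_0:=\{0,\ldots,r-1\}$, $J_1:=\{0,\ldots,r-2,r\}$, $G:=G_{J_0,J_0}$. The weight of $G$ is $r(2m-2n)+r(r-1)=2w$. By (\ref{eq:g0}),
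$$G^{(0)}=\pm\prod_p\kappa_p\prod_{p<q}(\lambda_p-\lambda_q)^2=\pm\prod_pB(\lambda_p)=\pm W^2.$$
We multiply all the minors by this sign, so that $\overline G=W^2$. In the same way, $G_{J,J_0}^{(0)}=W^2\chi_J$, where $\chi_J:=\det(\lambda_p^j)_{j\in J}/\det(\lambda_p^j)_{j\in J_0}$ is a Schur polynomial in the $\lambda_p$.

From (\ref{eq:Tg}) and symmetry we get $TG=2G_{J_0,J_1}$. Since the rank is at most $r$,
\begin{equation}\label{eq:minors}
G_{J,J_0}\,G_{J_0,J_1}=G_{J,J_1}\,G.
\end{equation}
For $J=J_1$ this reads $(TG)^2=4G\,G_{J_1,J_1}$. So Proposition \ref{Prop:root} gives $P\in\z$ with $P^2=G$, $\overline P=W$. Now $G_{J_0,J_1}=P\cdot TP$, and (\ref{eq:minors}) becomes $G_{J,J_0}\cdot TP=G_{J,J_1}P$. By the second part of the proposition,
$$P_J:=G_{J,J_0}/P\in\z\qquad\text{for all }J.$$
The elements $P,P_J$ are homogeneous with respect to the weight, because $\z$ is a graded domain. Also $P_J^{(0)}=W\chi_J$.

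The map $S\mapsto S^{(0)}$ is a homomorphism of graded algebras $\z\rightarrow I$. Its image contains the coefficients of $B/D$ and hence $I_+$. The polynomials $\chi_J$ span $\C[y_1^2,\ldots,y_n^2]^{S_n}$. Since $B=(B/D)\cdot D$, the $I_+$-module that they generate contains all symmetric polynomials occurring in (\ref{eq:odd}). So the image also contains $I_-$. This proves (1).

To prove (2), note that the rows of $(g_{ij})$ indexed by $J_0$ form a basis of the row space. So there are unique $a_0=1,a_1,\ldots,a_r\in\z[G^{-1}]$ such that
\begin{equation}\label{eq:rows}
\sum_{k=0}^ra_kg_{r-k,j}=0\qquad\text{for all }j\geqslant0.
\end{equation}
By Cramer's rule, $a_3G=\pm G_{J,J_0}$ for $J=\{0,\ldots,r\}\setminus\{r-3\}$. Hence $Z:=a_3P$ lies in $\z$ and has weight $w+3$. It remains to show that $a_3^{(0)}=0$ and $a_3^{(1)}=\theta/W$. Here we expand the $a_k$ with respect to the order, with coefficients in $\C(x,y)$. This is possible because $G^{(0)}\neq0$.

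The part of (\ref{eq:rows}) of order $0$ gives $\sum_ka_k^{(0)}\lambda^{r-k}=D(\lambda)$. In particular, $a_k^{(0)}=0$ for odd $k$. Write $D(\lambda)=\sum_iD_i\lambda^i$ and set $C(\lambda):=\sum_{k\text{ odd}}a_k^{(1)}\lambda^{r-k}$. For even $j$ the part of (\ref{eq:rows}) of order $1$ is, by (\ref{eq:g0}) and (\ref{eq:g1}),
$$\sum_p\kappa_p\lambda_p^jC(\lambda_p)+\sum_{i\text{ odd}}\frac{i-j}2\,D_i\,dc_{i+j-1}=0.$$
Using $D(\lambda_p)=0$ and $(i-j)(i+j-1)=i(i-1)-j(j-1)$, we rewrite this as
$$\sum_p\lambda_p^j\Bigl(\kappa_pC(\lambda_p)+\tfrac12D'(\lambda_p)\,d\kappa_p+\tfrac12\kappa_pD''(\lambda_p)\,d\lambda_p\Bigr)=0.$$
The expression in brackets does not change under $p\mapsto-p$. So the equality holds for odd $j$ too, and each bracket vanishes. Substituting the value of $\kappa_p$, we find
$$\frac{C(\lambda_p)}{D'(\lambda_p)}=-\frac12\Bigl(d\log B(\lambda_p)+\sum_{q\neq p}\frac{d\lambda_p+d\lambda_q}{\lambda_p-\lambda_q}\Bigr).$$
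The coefficient of $\lambda^{r-3}$ in $D(\lambda)/(\lambda-\lambda_p)$ is $\lambda_p^2-Y$. So the Lagrange interpolation formula yields
$$a_3^{(1)}=\frac12\sum_p(Y-\lambda_p^2)\,d\log B(\lambda_p)-\frac14\,d\sum_{p<q}(\lambda_p+\lambda_q)^2.$$
Finally, $\prod_pB(\lambda_p)=\pm W^2$ and $\sum_{p<q}(\lambda_p+\lambda_q)^2=2(2n-1)Y$. Thus $a_3^{(1)}=\theta/W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
(1) The inclusion follows from Theorem \ref{Thm:pf}(1) and Lemma \ref{Lem:ev}. The map $\varrho_0$ is $\g$-equivariant, so $\gr\A_0\subset I=\Ab_0$.

The other two assertions rest on the following consequence of (\ref{eq:theta}):
\begin{itemize}
\item[(**)] The form $\theta/W$ has logarithmic poles along the components of $\{W=0\}$. Its residue is $Y$ along $x_m=0$ and $Y-y_1^2$ along $x_1=y_1$.
\end{itemize}
Let $X_a$ be a homogeneous basis of $\g$. By Theorem \ref{Thm:pf}(2), $\overline Z=\sum_af_a\,TX_a$ with $f_a\in S^{w+1}(\g)$. By Lemma \ref{Lem:ev}, the coefficients of $\overline\varrho_\mu(\overline Z)$ lie in $\gr\A_\mu$.

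(2) Let us check first that $\theta$ is not a sum of forms $f\,df'$ with $f,f'\in I$. The form $\theta$ changes sign under $\sigma$ and has degree $w+2$, if $dx_i,dy_j$ are given degree $1$. In degrees at most $2$ the algebra $I_+$ is spanned by $1,Q$. By (\ref{eq:odd}), in degrees at most $w+2$ the space $I_-$ is spanned by $W,WY,WQ$. So a presentation of this kind would give
$$\theta=\alpha\,d(WY)+\beta\,Q\,dW+\gamma\,W\,dQ,\qquad\alpha,\beta,\gamma\in\C.$$
Then both residues in (**) are restrictions of $\alpha Y+\beta Q$. Since $m\geqslant2$, the functions $Y,Q$ are linearly independent on the hyperplane $x_m=0$. Hence $\alpha=1,\beta=0$. This contradicts the value of the second residue.

Set $f_0:=\sum_af_aX_a\in I$. The coefficient of $s^{w+2}$ in $\overline\varrho_\mu(\overline Z)$ is the element
$$\sum_a(\partial_\mu f_a)X_a=\partial_\mu f_0-\sum_af_a\,\mu(X_a)$$
of degree $w+1$. Assume that it lies in $\Ab_\mu$. Then so does $\sum_af_a\mu(X_a)$.

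By contraction, any even $\g$-invariant element $\Theta$ of $S(\g)\cdot T\g\cong S(\g)\otimes\g$ defines a $\g$-module map $\g^*\rightarrow S(\g)$. Denote its value at $\mu$ by $\Theta(\mu)$. Thus $\overline Z(\mu)=\sum_af_a\mu(X_a)$, and $(f\,Tf')(\mu)=f\,\partial_\mu f'$ for $f,f'\in I$.

Since $\mu$ is nilpotent, there is $h\in\g_0$ with $h\cdot\mu=\mu$. This element acts on $\partial_\mu^kf$, $f\in I$, by the scalar $k$, and on $\overline Z(\mu)$ by $1$. Therefore $\overline Z(\mu)$ is a sum of products $f\,\partial_\mu f'$ with $f,f'\in I$. So the module map defined by $\overline Z-\sum f\,Tf'$ kills $\mu$. The module $\g^*$ is simple and $\mu\neq0$, whence $\overline Z=\sum f\,Tf'$. Restricting to $\h^*$, we get $\theta=\sum f\,df'$, a contradiction.

(3) We restrict all functions to $\g_0^*$ and identify $\g_0^*$ with $\g_0$. The element $\mu$ is regular in $\g_0$. So for $\xi\in\g_0$ the element $\mu+s\xi$ is conjugate over $\C[[s]]$ to a series
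$$\nu(s)=\mu+s\nu_1+s^2\nu_2+\ldots\in\h[[s]].$$
Here $\nu_1$ is the $\h$-component of $\xi$, and $\nu_2=\sum_{\alpha>0}\alpha(\mu)^{-1}[\xi_\alpha,\xi_{-\alpha}]$, the sum being over the positive roots of $\g_0$. As $\g_0$ is semisimple, the map $\xi\mapsto(\nu_1,\nu_2)$ is onto $\h\times\h$.

For $f\in I$ the restriction of $\overline\varrho_\mu(f)$ is $f(\nu(s))$. The image of $\overline Z$ in $S(t^{-1}\g_0[t^{-1}])$ is $\g_0[t]$-invariant. The algebra of such invariants is generated by $S(\g_0)^{\g_0}$ as a differential algebra (\cite{F}, Theorem 3.4.2). So this image is a sum of terms $\varphi\,T\varphi'$ with $\varphi,\varphi'\in S(\g_0)^{\g_0}$. Consequently, the restriction of $\overline\varrho_\mu(\overline Z)$ is $s^2\langle\theta(\nu(s)),\frac{d\nu}{ds}\rangle$.

Consider the linear functions $u:=x_m$, $v:=x_1-y_1$, and put $u_k:=u(\nu_k)$, $v_k:=v(\nu_k)$. By the assumptions on $\mu$, we have $W=uvW_1$ with $W_1(\mu)\neq0$. Set $\alpha:=Y(\mu)$ and $\beta:=Y(\mu)-\mu(y_1)^2$. Then $\alpha\neq\beta$. By (**),
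$$\theta=W_1(\mu)\,(\alpha\,v\,du+\beta\,u\,dv)+\theta',$$
where the coefficients of $\theta'$ vanish at $\mu$ to order at least $2$. Let $\zeta\in\gr\A_\mu$ be the coefficient of $s^4$ in $\overline\varrho_\mu(\overline Z)$. It has degree $3$. Modulo polynomials in $\nu_1$, its restriction is
\begin{equation}\label{eq:cubic}
W_1(\mu)\bigl((2\alpha+\beta)\,u_2v_1+(\alpha+2\beta)\,u_1v_2\bigr).
\end{equation}

Assume that $\zeta\in\Ab_\mu$. The automorphism $\sigma$ fixes $\mu$, and $\sigma\overline Z=-\overline Z$ by Lemma \ref{Lem:inj}. So $\sigma\zeta=-\zeta$. Hence $\zeta$ is a linear combination of products of total degree $3$ of coefficients of $\overline\varrho_\mu(f)$, $f\in I_\pm$, each product having a factor with $f\in I_-$.

By (\ref{eq:odd}), any $f\in I_-$ is divisible by $uv$. So the series $f(\nu(s))$ has no terms of degree less than $2$, and its coefficient of $s^2$ is a multiple of $u_1v_1$. Its coefficient of $s^3$ is a multiple of $u_2v_1+u_1v_2$ plus a polynomial in $\nu_1$. For any $f\in I$ the coefficients of $1$ and $s$ in $f(\nu(s))$ are polynomials in $\nu_1$. We conclude that (\ref{eq:cubic}) is a multiple of $u_2v_1+u_1v_2$ modulo polynomials in $\nu_1$. This is false, because $\nu_1,\nu_2$ take arbitrary values and $\alpha\neq\beta$.
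\end{proof}

\section{Special cases and remarks}\label{S_cases}
The smallest superalgebra covered by Theorem \ref{Thm:main} is $\osp(4|2)$. Writing $y$ for $y_1$, we have
$$W=x_1x_2(x_1^2-y^2)(x_2^2-y^2),\qquad\theta=(x_1^2-y^2)(x_2^2-y^2)\bigl(y^2d(x_1x_2)-x_1x_2\,y\,dy\bigr).$$
The element $P$ has weight $6$ and is the square root of a $3\times3$ determinant. The element $Z$ has weight $9$ and degree $8$. The equality $\gr\A_\mu=\Ab_\mu$ fails in degree $7$ for every nonzero nilpotent $\mu$. It fails in degree $3$ for the point $\mu$ with coordinates $(x_1,x_2,y)=(1,0,1)$.

For a simple Lie algebra, $\gr\z$ is generated by $S(\g)^\g$ as a differential algebra. The proof of Theorem \ref{Thm:main}(2) shows that this is false for $\osp(2m|2n)$ with $m\geqslant2$, $n\geqslant1$: the symbol $\overline Z$ is not a polynomial in the elements $T^kf$, $f\in I$. This is the reason why $\Ab_\mu$ is too small. The assumption $m\geqslant2$ is needed here. For instance, for $\osp(2|2)$ formula (\ref{eq:theta}) gives $\theta=\frac32W\,dQ-Q\,dW$.

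Our argument does not decide whether $\gr\A_\mu=\Ab_\mu$ for $\osp(2|2n)$, $\osp(2m+1|2n)$ or $\mathfrak{gl}(m|n)$. Nor does it exclude that, for $\mu$ as in Theorem \ref{Thm:main}, some commutative subalgebra of $U(\g)$ other than $\A_\mu$ has associated graded $\Ab_\mu$.

\end{document}
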